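# The Minimum Size of an Early Universe with Stiff Matter and a Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum Friedmann-Robertson-Walker model with negatively curved sections, stiff matter of negative energy density and a cosmological constant $\Lambda<0$. The absence of a singularity in this model has been inferred from the numerical evolution of one wave packet. We prove that, for every $\Lambda<0$, every packet built from levels not exceeding $E\le0$ satisfies $\langle a\rangle^4>a_b^4+1/144$ at all times, where $a_b$ is the classical bounce radius at energy $E$. We then compute the smallest value that $\langle a\rangle$ can take, in all regimes of the limit $\Lambda\to0$. For the lowest levels it is given by a zero of a Hermite polynomial. For highly excited levels of large negative energy it is $a_b$ plus an explicit Airy correction. For bounded energies it is given by the lowest eigenvalue of a fractional Laplacian in a ball whose dimension depends on the energy. In particular, the classical radius is an asymptotically optimal bound.

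*Keywords:* Stiff matter; Wheeler-DeWitt equation; negative cosmological constant; bounce.

PACS numbers: 04.40.Nr, 04.60.Ds, 98.80.Qc

## 1. Introduction

Stiff matter, introduced by Zeldovich [1], is the perfect fluid whose pressure equals its energy density. That density scales as $a^{-6}$, where $a$ is the scale factor, so the fluid dominates radiation in a small universe. When the density is negative, it produces a classical bounce [2]. Schutz's formalism [3] turns a perfect fluid into a clock, and one may then ask whether the quantum universe also bounces. Bessel stationary states for stiff matter with $\Lambda=0$ were found in Ref. [4]. Wave packets for other fluids with $\Lambda<0$ were computed numerically in Ref. [5]. The answer is known to depend on the clock [6, 7], and here we always use that of the fluid.

Our starting point is the work of Oliveira-Neto, Monerat, Corrêa Silva, Neves and Ferreira Filho [8] on the negatively curved model with stiff matter and $\Lambda<0$. For $\Lambda=-0.1$ they computed eighteen negative levels and superposed them with equal coefficients. They found that $\langle a\rangle$ stays away from zero during the intervals examined.

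For a fixed finite set of levels, some positive lower bound exists by compactness. The physical questions are how large the bound is, and whether it survives as $\Lambda\to0$, when the number of levels diverges. In the present work we answer both. Theorem 1 shows that no negative energy packet ever reaches, in the mean, the classical bounce radius of its highest level. Theorem 2 gives the exact asymptotic value of the minimum of $\langle a\rangle$. We know of no earlier result of either kind for this model.

Several of our tools have precedents. The logarithm of the scale factor was used for these models in Ref. [9]. Discrete Bessel spectra for an attractive exponential potential were found in Refs. [10, 11]. Our comparison lemma is a Sturm argument, related to results for single eigenfunctions by Chiti [12] and by Herbst and Pitt [13]. Minimizing the position over a spectral subspace is analogous to finding the extreme zero of an orthogonal polynomial, where Airy and Bessel limits are classical [14]. The half-line Airy problem that we meet also fixes the constant in an energy-time uncertainty relation [15].

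Section 2 defines the classical bounce radius. Section 3 describes the spectrum of the quantum model. The lower bounds for wave packets are proved in Sec. 4, and the minimum mean value is computed in Sec. 5. Section 6 contains our conclusions.

## 2. The Classical Model

In units $\hbar=c=8\pi G=1$, the Hamiltonian constraint of Ref. [8] is

$$\mathcal H=-\frac{p_a^2}{12a}+3a+\Lambda a^3+\frac{p_T}{a^3}=0 .\tag{1}$$

The fluid momentum $E=p_T$ is conserved, and the motion is confined to the region $3a^4+\Lambda a^6\ge-E$. The left side has its maximum $4/\Lambda^2$ at $a_*=(2/|\Lambda|)^{1/2}$. For $-4/\Lambda^2<E<0$ the universe therefore oscillates between two turning points. The smaller one is the bounce radius $a_b(E)$:

$$3a_b^4+\Lambda a_b^6=-E,\qquad 0\le a_b<a_* .\tag{2}$$

We put $a_b(0)=0$.

## 3. The Quantum Model

With $\tau=-T$, the Wheeler-DeWitt equation of Ref. [8] is

$$i\partial_\tau\Psi=\hat H\Psi,\qquad \hat H=-\frac{a^2}{12}\partial_a^2-3a^4-\Lambda a^6,\tag{3}$$

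in $L^2((0,\infty),a^{-2}da)$. We set

$$z=3a^2=e^x,\qquad \Psi=\sqrt{2a}\,\psi,\qquad g=|\Lambda|/9,\qquad z_*=3a_*^2=\frac{2}{3g}.$$

This maps the Hilbert space unitarily onto $L^2(\mathbb R,dx)$, and

$$\hat H=\frac H3+\frac1{48},\qquad H=-\frac{d^2}{dx^2}+V,\qquad V=-z^2+gz^3 .\tag{4}$$

An energy $E<1/48$ corresponds to the spectral value $-\nu^2$ of $H$, where

$$\nu=\left(\tfrac1{16}-3E\right)^{1/2}.$$

We denote the zeros of the Airy function by $-\alpha_k$, so that $\alpha_1=2.3381\ldots$

**Proposition 1.** *The operator $\hat H$ is essentially self-adjoint on $C_c^\infty$. Its spectrum consists of an absolutely continuous part $[1/48,\infty)$ and finitely many simple levels $E_1<E_2<\dots$ below it. The number of levels below $-1/16$ equals the number of $k$ with $\alpha_k<(9/|\Lambda|)^{2/3}$.*

*Proof.* The potential is bounded below, decays exponentially at $-\infty$, and tends to $+\infty$ at $+\infty$. The first two statements are standard for such potentials [16]. The energy $-1/16$ corresponds to $\nu=1/2$. The solution of $HY=-Y/4$ that decays at $+\infty$ is

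$$Y=\sqrt2\,g^{-1/6}z^{-1/2}\mathrm{Ai}\big(g^{1/3}z-g^{-2/3}\big).\tag{5}$$

By the oscillation theorem, its zeros in $z>0$ count the eigenvalues of $H$ below $-1/4$. ∎

For $\Lambda=-0.1$ we have $\alpha_{19}\approx19.84<90^{2/3}<\alpha_{20}\approx20.54$. There are thus nineteen levels below $-1/16$, one more than were tabulated in Ref. [8].

The normalized eigenfunction $u_n$ of the level $E_n$ is a multiple of the Frobenius solution $z^{\nu_n}(1+O(z^2))$. We take the multiple to be positive.

The restriction to bound states is necessary for singularity avoidance. Let $\psi$ lie in the continuous subspace and in the form domain of $H$. The operator $1_{x>X}(H+i)^{-1}$ is compact, so the Riemann-Lebesgue lemma gives $\|1_{x>X}\psi(\tau)\|\to0$ as $|\tau|\to\infty$, for every $X$. Conservation of energy bounds $\langle z^3\rangle$. Hence $\langle a\rangle\to0$ for every such state.

We shall need an estimate at large $a$ that does not depend on $\Lambda$.

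**Lemma 1.** *There is a constant $C$, independent of $g>0$, such that for all $\psi$ in the domain of $H$,*

$$\|z^{3/8}\psi\|\le C\,(\|H\psi\|+\|\psi\|).\tag{6}$$

*Proof.* It suffices to take real $\psi\in C_c^\infty$. Put $f=(1+z)^{-5/4}$ and $\theta=z/(1+z)$, and let primes denote $d/dx$. Integrating the derivative of $f(\psi'^2-V\psi^2)-f'\psi\psi'+\frac12f''\psi^2$ gives

$$\int\left(2Vf'+V'f-\tfrac12f'''\right)\psi^2=\int(f'\psi-2f\psi')\,H\psi .$$

The function $f$ and its derivatives are bounded, and

$$2Vf'+V'f=f\left[z^2\left(\tfrac52\theta-2\right)+gz^3\left(3-\tfrac52\theta\right)\right]\ge\tfrac14z^{3/4}-C .$$

Since $-Vf^2\le1$, we also have

$$\|f\psi'\|^2=\int f^2\psi H\psi+\int\left[\tfrac12(f^2)''-Vf^2\right]\psi^2\le C(\|H\psi\|^2+\|\psi\|^2).$$

The Cauchy-Schwarz inequality now gives (6). ∎

## 4. Wave Packets and Mean Value

Suppose that $E_1\le E<1/48$. We call a normalized state

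$$\psi(\tau)=\sum_{E_n\le E}C_ne^{-iE_n\tau}u_n$$

a *packet below $E$*. Let $a_{\min}(\Lambda,E)$ be the minimum of $\langle a\rangle=\langle z^{1/2}\rangle/\sqrt3$ over all such packets. This set of states is invariant under the evolution. Therefore $a_{\min}$ is the best bound valid for all coefficients and all times.

**Lemma 2.** *Let $w$ be positive and square integrable on $(-\infty,b)$, with $w,w'\to0$ at $-\infty$. Assume that $w''\le(V+\nu^2)w$ there. Then every packet below $E$ satisfies*

$$\int_{-\infty}^X|\psi|^2dx\le\frac{\int_{-\infty}^Xw^2dx}{\int_{-\infty}^bw^2dx},\qquad X\le b .\tag{7}$$

*Consequently, the mean of any increasing function of $x$ is at least its mean in the normalized density $w^2$.*

*Proof.* Let $\nu_n\ge\nu$. The Wronskian $W=u_n'w-u_nw'$ vanishes at $-\infty$. As long as $u_n>0$, it obeys $W'\ge(\nu_n^2-\nu^2)u_nw\ge0$. Thus $u_n/w$ is nondecreasing as long as it is positive, and so it is positive and nondecreasing on all of $(-\infty,b)$.

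Now put $\tilde\psi=\sum|C_n|u_n$. This function has norm one. On $(-\infty,b)$ it dominates $|\psi|$, and $\tilde\psi/w$ is nondecreasing. Hence

$$\frac{\int_{-\infty}^X|\psi|^2}{\int_{-\infty}^Xw^2}\le\frac{\int_{-\infty}^X\tilde\psi^2}{\int_{-\infty}^Xw^2}\le\frac{\int_{-\infty}^b\tilde\psi^2}{\int_{-\infty}^bw^2}\le\frac1{\int_{-\infty}^bw^2}.\qquad∎$$

We apply the lemma when

$$V+\nu^2\ge\mu^2-\zeta^2,\tag{8}$$

where $\mu>0$ and $\zeta$ is a positive multiple of $z$. Two choices of $w$ are needed.

*First choice.* Take $w=\zeta^\mu(1-y)$ with $y=\zeta^2/(4\mu+4)<1$. Then

$$w''=\mu^2w-\zeta^{\mu+2}\le(\mu^2-\zeta^2)w .$$

The measure $w^2dx$ is proportional to $y^{\mu-1}(1-y)^2dy$. Therefore

$$\langle\zeta^s\rangle\ge(4\mu+4)^{s/2}\prod_{k=0}^2\frac{\mu+k}{\mu+k+s/2}\qquad(s>0),\tag{9}$$

and the reverse inequality holds for $-2\mu<s<0$. Also,

$$\mathrm{Prob}(\zeta\le R)\le\tfrac12(\mu+1)(\mu+2)\left(\frac{R^2}{4\mu+4}\right)^{\mu}.\tag{10}$$

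*Second choice.* For $\mu\ge3/5$, put $\beta=(12\mu^2/25)^{1/3}>1/2$. Take $w=\zeta^\beta(1-y)$ with $y=(\zeta/\mu)^{4\beta}/25<1$. Then

$$\frac{w''}{w}=\beta^2\left(1-\frac{24y}{1-y}\right).$$

Because $2\beta\ge1$, this is a concave function of $\zeta^2/\mu^2$. At $\zeta=\mu$ it vanishes, with slope $-25\beta^3/12=-\mu^2$. It therefore lies below its tangent $\mu^2-\zeta^2$, as required.

The measure $w^2dx$ is proportional to $y^{-1/2}(1-y)^2dy$, in which the mean of $\ln y$ is $-(2+\frac23+\frac25)=-\frac{46}{15}$. We obtain

$$\langle\ln(\zeta/\mu)\rangle\ge\frac{\ln25-46/15}{4\beta}>0,\qquad \mathrm{Prob}(\zeta\le R)\le(R/\mu)^{2\beta}.\tag{11}$$

**Theorem 1.** *Let $\Lambda<0$ and $E_1\le E\le0$. Every packet below $E$ satisfies, at all times,*

$$\langle a\rangle^4>a_b(E)^4+\frac1{144}\qquad\text{and}\qquad\langle a\rangle\ge\frac{(3\sqrt5)^{1/2}}8=0.3237\ldots\tag{12}$$

*Proof.* Since $\nu\ge1/4$ and $V\ge-z^2$, condition (8) holds with $\mu=1/4$ and $\zeta=z$. The second inequality is then (9) with $s=1/2$.

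For the first, note that $E_1>-4/\Lambda^2$, so $a_b$ is defined. Put

$$z_b=3a_b^2,\qquad A=1-z_b/z_*=1-|\Lambda|a_b^2/2\in(0,1].$$

Equation (2) says that $V(z_b)+\nu^2=1/16$. The potential is convex as a function of $z^2$, and its slope at $z_b^2$ is $-A$. It lies above its tangent, so (8) holds with

$$\zeta=\sqrt A\,z,\qquad\mu^2=Az_b^2+\tfrac1{16}.\tag{13}$$

We claim that $\langle\zeta^{1/2}\rangle>\mu^{1/2}$. For $\mu\ge3/5$ this follows from (11) and Jensen's inequality. For $1/4\le\mu\le3/5$, Eq. (9) gives

$$\frac{\langle\zeta^{1/2}\rangle}{\mu^{1/2}}\ge\frac{\sqrt\mu}{\mu+\frac14}\cdot\frac{(4\mu+4)^{1/4}(\mu+1)(\mu+2)}{(\mu+\frac54)(\mu+\frac94)} .$$

The first factor decreases and exceeds $0.9$ at $\mu=3/5$. The second increases and exceeds $1.12$ at $\mu=1/4$. Their product exceeds one, which proves the claim. Hence

$$9\langle a\rangle^4=\langle z^{1/2}\rangle^4>\mu^2/A\ge9a_b^4+\tfrac1{16}.\qquad∎$$

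As an example, take the value $E_{18}\approx-3.2447$ reported in Ref. [8] for $\Lambda=-0.1$. Then $\langle a\rangle>1.029$ at all times, for every superposition of those eighteen levels.

Equation (9), with $\mu=\nu$ and $\zeta=z$, also bounds $\langle a^{-s}\rangle$ for $0<s<4\nu$, uniformly in $\tau$, $\Lambda$ and the coefficients. This range is exact, since $\langle a^{-4\nu_n}\rangle$ diverges when $E_n$ is the highest occupied level. In particular, the mean of $a^{-6}$, which governs the fluid density, is bounded precisely when that level lies below $-35/48$.

## 5. The Minimum Mean Value

The quantity $a_{\min}$ depends on $E$ only through the highest level below it, so we take $E=E_n$.

For real $d>0$, let $\Delta_d=\partial_r^2+(d-1)r^{-1}\partial_r$ act in $L^2((0,\infty),r^{d-1}dr)$, with zero flux at the origin. Define

$$\lambda(d)=\inf\left\{\langle h,(-\Delta_d)^{1/4}h\rangle:\ \|h\|=1,\ h=0\text{ for }r>1\right\}.\tag{14}$$

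For integer $d$, this is the lowest Dirichlet eigenvalue of $(-\Delta)^{1/4}$ in the unit ball, studied in Ref. [17].

**Theorem 2.** *Let $\Lambda\to0^-$ along a sequence, with $n$ allowed to depend on $\Lambda$. Write $a_{\min}=a_{\min}(\Lambda,E_n)$.*

*(i) If $n$ is fixed and $\gamma_n$ is the largest zero of the $n$-th Hermite polynomial, then*

$$a_{\min}=\sqrt{2/|\Lambda|}-\gamma_n/\sqrt{12}+o(1).\tag{15}$$

*(ii) If $n\to\infty$ and $E_n\to-\infty$, then, with $a_b=a_b(E_n)$,*

$$a_{\min}=a_b+\frac{\alpha_1+o(1)}{(144\,a_b-72|\Lambda|a_b^3)^{1/3}} .\tag{16}$$

*(iii) If $E_n\to\frac1{48}-\frac{\kappa^2}3$ with $\kappa>0$, then*

$$a_{\min}\to\frac{\lambda(2\kappa)}{\sqrt3},\qquad\frac{12}{\pi|\Lambda|}-1\to\kappa\pmod 2 .\tag{17}$$

*Every $\kappa>0$ occurs for some sequence.*

Every sequence of negative levels with $\Lambda\to0$ has a subsequence of one of these three types.

In the first two cases we choose a center $x_0$, with scale factor $a_0$, and a length $\ell\to0$. We then write

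$$x=x_0+\ell t,\qquad a=a_0+\frac{a_0\ell}2B,\qquad B=\frac2\ell\left(e^{\ell t/2}-1\right)\ge t .\tag{18}$$

Note that $B\to t$ locally uniformly.

### 5.1. The lowest levels

Take $x_0=\ln z_*$ and $\ell=z_*^{-1/2}$, so that $a_0\ell/2=1/\sqrt{12}$. We have

$$V-\min V=\frac{z_*^2}3\left(\frac z{z_*}-1\right)^2\left(1+\frac{2z}{z_*}\right).\tag{19}$$

Thus $\ell^2(H-\min V)=-\partial_t^2+U$, where $U\to t^2$ locally uniformly and $U\ge B^2/12$.

A sequence of unit vectors with bounded quadratic form has $\|\partial_t\psi\|$ and $\|B\psi\|$ bounded. It is therefore precompact in $L^2$, and $B|\psi|^2$ is uniformly integrable. By the min-max principle, the $m$-th eigenvalue tends to $2m-1$, and its eigenfunction tends, up to sign, to the corresponding Hermite function.

The matrix of $B$ in the first $n$ eigenfunctions then tends to the matrix of $t$ in the first $n$ Hermite functions. The eigenvalues of that Jacobi matrix are the zeros of the $n$-th Hermite polynomial [14]. The smallest is $-\gamma_n$, which proves (15). ∎

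### 5.2. Excited levels of large negative energy

Take $x_0=\ln z_b$ and $\ell=(2Az_b^2)^{-1/3}$, so that $a_0\ell/2=(144Aa_b)^{-1/3}$. We must show that the minimum of $\langle B\rangle$ tends to $\alpha_1$.

*The limiting operator.* Equation (2) gives $z_b^2/3\le-3E_n\le z_b^2$, so $z_b\to\infty$. Moreover, $A^2z_b\to\infty$. Otherwise, along a subsequence, Eq. (19) would give $-\nu_n^2-\min V\le z_*^2A^2=O(z_*)$, and Sec. 5.1 would make $n$ bounded. It follows that $\ell/A\to0$ and, eventually, $z_b\le\ell^{-2}$.

Put $K=\ell^2(H+\nu_n^2)=-\partial_t^2+U$. Packets below $E_n$ are the unit vectors in the spectral subspace $K\le0$. By Taylor's formula, on bounded sets of $t$,

$$U=\ell^2/16-t+O(t^2\ell/A)\longrightarrow-t .$$

The operator $S=-\partial_t^2-t$ is essentially self-adjoint on $C_c^\infty$. Convergence on this common core implies strong resolvent convergence. Hence $\chi(K)\to\chi(S)$ strongly for every bounded continuous $\chi$ [18].

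The Airy transform

$$f(t)=\int h(\xi)\,\mathrm{Ai}(\xi-t)\,d\xi\tag{20}$$

is unitary and is an automorphism of Schwartz space. It turns $S$ into $-\xi$, and $t$ into $-\partial_\xi^2+\xi$. The lowest Dirichlet eigenvalue of the latter operator on $(0,\infty)$ is $\alpha_1$.

*The left tail.* Consider a unit vector in the subspace $K\le-M$, with $M\ge0$. For it, (8) holds with $\zeta=\sqrt A\,z$ and

$$\mu^2=Az_b^2+\tfrac1{16}+M\ell^{-2}\ge\frac{1+2M\ell}{2\ell^3}.$$

The exponent in (11) then satisfies $2\beta\ge1/\ell$. Therefore

$$\mathrm{Prob}(t\le t_0)\le e^{t_0}(1+2M\ell)^{-1/(2\ell)},\tag{21}$$

and the right side tends to $e^{t_0-M}$.

*Upper bound.* Choose a unit vector $h\in C_c^\infty(0,\infty)$ for which $\int(|h'|^2+\xi|h|^2)$ is close to $\alpha_1$. Let $f$ be its transform (20), and choose $\chi\in C_c^\infty(-\infty,0)$ with $\chi(S)f=f$. Approximate $f$ in Schwartz space by $\varphi\in C_c^\infty$. Then the normalized mean of $t$ in $\chi(S)\varphi$ is still close to $\alpha_1$.

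The vector $\psi=\chi(K)\varphi$ lies in the subspace $K\le0$ and tends to $\chi(S)\varphi$ in $L^2$. It remains to prove that $B|\psi|^2$ is uniformly integrable. For $t\le0$ this follows from (21) and $|B|\le|t|$.

For $t>0$, let $\rho\ge1$ be a smooth weight comparable to $1+\min(t,1/\ell)$. We take $\rho'$ supported in $[0,2/\ell]$, with $\rho'$ and $\rho''$ uniformly bounded. On that interval, (8) and (13) give

$$U\ge\frac{1-e^{2\ell t}}{2\ell}\ge-C\rho .$$

Let $v=(K-\omega)^{-1}\varphi$, where $\omega$ is nonreal and lies in a bounded set. For an integer $k\ge1$ put $\sigma=\rho^{k/2-1}\rho'$. Pair the equation $(K-\omega)v=\varphi$ with $\sigma^2v$ and take real parts. Then pair it with $\rho^kv$ and take imaginary parts. The results are

$$\|\sigma v'\|\le C_k\left(1+\|\rho^{(k-1)/2}v\|\right),\qquad|\mathrm{Im}\,\omega|\,\|\rho^{k/2}v\|\le C_k+k\|\sigma v'\| .$$

By induction, $\|\rho^{k/2}v\|\le C_k|\mathrm{Im}\,\omega|^{-k-1}$.

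The Helffer-Sjöstrand formula [19] expresses $\chi(K)$ as an integral of $(K-\omega)^{-1}$ against a compactly supported function that is $O(|\mathrm{Im}\,\omega|^N)$, for any prescribed $N$. Hence $\|\rho^{k/2}\psi\|\le C_k$ for all $k$. This controls the region $0\le t\le1/\ell$, where $B\le2t$. It also shows that $\|1_{t>1/\ell}\psi\|=O(\ell^N)$ for every $N$.

Finally, Lemma 1 bounds $\|z^{3/8}\psi\|$ by a fixed power of $1/\ell$. Hölder's inequality then gives

$$\int_{t>1/\ell}B|\psi|^2\le\frac2{\ell z_b^{1/2}}\|z^{3/8}\psi\|^{4/3}\|1_{t>1/\ell}\psi\|^{2/3}\longrightarrow0 .$$

Thus $\limsup\min\langle B\rangle\le\alpha_1$.

*Lower bound.* Let $\psi$ now be a minimizer. By (21), the upper bound and $B\ge t$, the mean $\langle|t|\rangle$ is bounded. The component of $\psi$ with $-M\le K\le0$ is bounded in $H^2_{\rm loc}$. By (21), the component with $K<-M$ is small on any fixed compact set when $M$ is large. A subsequence therefore converges in $L^2$ to a unit vector $f$.

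We have $\chi(S)f=0$ for all $\chi\in C_c(0,\infty)$, so $f$ has the form (20) with $h$ supported in $[0,\infty)$. Fatou's lemma and (21) give $\langle t\rangle_f\le\liminf\langle B\rangle$.

For $s>0$, the Fourier transform of $e^{sy/2}\mathrm{Ai}(y)$ is $e^{i(p+is/2)^3/3}$. Its squared modulus is $e^{s^3/12-sp^2}$. With $h_s=e^{-s\xi/2}h$, Plancherel's theorem gives

$$\langle e^{-st}\rangle_f=e^{s^3/12}\int e^{-sp^2}|\hat h_s|^2dp .$$

Since $t\ge(1-e^{-st})/s$, we obtain

$$\langle t\rangle_f\ge\frac{1-e^{s^3/12}}s+\int\frac{1-e^{-s\xi}}s|h|^2d\xi+\int\frac{1-e^{-sp^2}}s|\hat h_s|^2dp .$$

Let $s\to0$. Fatou's lemma shows that $h\in H^1(\mathbb R)$, whence $h(0)=0$, and that

$$\langle t\rangle_f\ge\int_0^\infty\left(|h'|^2+\xi|h|^2\right)d\xi\ge\alpha_1 .$$

This proves (16). ∎

### 5.3. Bounded energies

*Limits of eigenfunctions.* Suppose that some level satisfies $\nu_m\to\kappa'>0$. Its Frobenius series converges to a multiple of $J_{\kappa'}(z)$, and Lemma 1 bounds $\|z^{3/8}u_m\|$. Hence

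$$\left\|(1+z^{1/4})\left(u_m-\sqrt{2\kappa'}J_{\kappa'}\right)\right\|\to0 .\tag{22}$$

Distinct levels have orthogonal limits. We also have [20]

$$\int_0^\infty J_{\kappa'}J_{\kappa''}\frac{dz}z=\frac2\pi\,\frac{\sin\frac\pi2(\kappa'-\kappa'')}{\kappa'^2-\kappa''^2}.$$

So the positive limits of distinct $\nu_m$ differ by nonzero even integers.

*Existence of the levels.* Pass to a subsequence along which $z_*$ converges modulo $2\pi$. Take any $\kappa'>0$ congruent modulo $2$ to the limit of $2z_*/\pi-1$. By the asymptotic formula for $\mathrm{Ai}$, the solution (5), with a suitable sign, converges locally in $C^1$ to

$$Y_0=\left(\frac2{\pi z}\right)^{1/2}\cos\left(z-\frac{\pi\kappa'}2-\frac\pi4\right).$$

At large $z$, the difference $Y_0-J_{\kappa'}$ is $O(z^{-3/2})$, and its $x$-derivative is $O(z^{-1/2})$. The bound $|\mathrm{Ai}(y)|\le C|y|^{-1/4}$ gives

$$\|1_{z>R}Y\|^2\le C\int_R^\infty\frac{dz}{z^2|1-gz|^{1/2}}\le C(R^{-1}+g).$$

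Let $\chi_R$ be a smooth function of $z/R$, equal to one for $z\le R$ and zero for $z\ge2R$. Put $\phi_R=\chi_RJ_{\kappa'}+(1-\chi_R)Y$. Then

$$(H+\kappa'^2)\phi_R=g z^3\chi_RJ_{\kappa'}+\left(\kappa'^2-\tfrac14\right)(1-\chi_R)Y+[H,\chi_R](J_{\kappa'}-Y).$$

As $g\to0$, the upper limit of the norm of this expression is at most $CR^{-1/2}$, while $\|\phi_R\|$ is bounded below. Since $R$ is arbitrary, $-\kappa'^2$ is a limit of eigenvalues.

Combined with the preceding paragraph, this proves the congruence in (17). It also shows that $\nu_{n-k}\to\kappa+2k$ for each $k\ge0$.

To see that every $\kappa$ occurs, let $\epsilon_m\to\infty$ be the Friedrichs eigenvalues of $-\partial_r^2+(\kappa^2-\frac14)r^{-2}+r$ on the half-line. Take $g=\epsilon_m^{-3/2}$ and $r=g^{1/3}z$. The $m$-th eigenfunction, multiplied by $z^{-1/2}$, is then a bound state of $H$ with $\nu=\kappa$.

*The limiting problem.* Put $d=2\kappa$. The Hankel transform

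$$(\mathcal Th)(z)=z\int_0^\infty h(r)\,r^\kappa J_{\kappa-1}(rz)\,dr$$

maps $L^2(r^{d-1}dr)$ unitarily onto $L^2(dz/z)$, and turns $-\Delta_d$ into $z^2$. By the classical Zernike integral, it maps the Jacobi polynomial $P_k^{(\kappa-1,0)}(1-2r^2)$, cut off at $r=1$, to $J_{\kappa+2k}$. The closed span $\mathcal B$ of these Bessel functions is thus the image of the functions supported in $r\le1$. Consequently, $\lambda(d)$ is the infimum of $\langle z^{1/2}\rangle$ over unit vectors in $\mathcal B$.

Finite sums of the $J_{\kappa+2k}$ give the same infimum. To see this, let $h$ be admissible in (14) with finite form. A small dilation moves its support into a smaller ball.

Next apply $m(\delta\sqrt{-\Delta_d})$, where $m$ is even, $m(0)=1$ and $\hat m\in C_c^\infty(-1,1)$. By finite propagation speed for the radial wave equation, the support grows by at most $\delta$. The result has the form $p(r^2)$ with $p$ smooth, because its transform decays rapidly. Both operations change $h$ arbitrarily little in the form norm.

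Finally, approximate $p$ by polynomials in $C^1[0,1]$. The identity

$$\mathcal T\left(1_{r<1}\,p(r^2)\right)=p(1)J_\kappa(z)-2\int_0^1p'(r^2)\,r^{\kappa+1}J_\kappa(rz)\,dr$$

bounds the form norm by $C\|p\|_{C^1}$, since $\|z^{1/4}J_\kappa\|<\infty$.

*Upper bound.* By (22), each normalized finite sum is a limit of packets below $E_n$, with convergence of $\langle z^{1/2}\rangle$. Hence $\limsup\sqrt3\,a_{\min}\le\lambda(d)$.

*Lower bound.* Let $\psi$ be a minimizer, so that $\|z^{1/4}\psi\|\le C$. Write $\psi=\psi_1+\psi_2$, where $\psi_2$ contains the levels with $\nu_m\ge M$. By (10), $\|1_{z\le R}\psi_2\|\le\varepsilon(M,R)$, where $\varepsilon\to0$ as $M\to\infty$ at fixed $R$, uniformly in $g$. Therefore

$$\|\psi_1\|\ge(1-CR^{-1/2})^{1/2}-\varepsilon(M,R).$$

It follows that $\|\psi_2\|$ is uniformly small for large $M$. The part $\psi_1$ involves a bounded number of eigenfunctions, each converging by (22). A subsequence of $\psi$ thus converges to a unit vector in $\mathcal B$. Fatou's lemma gives $\liminf\sqrt3\,a_{\min}\ge\lambda(d)$, which completes the proof of Theorem 2. ∎

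### 5.4. Sharpness of the bounds

In case (i), both $a_{\min}/a_*$ and $a_b/a_*$ tend to one. In case (ii), $a_{\min}/a_b-1=O(\ell)$. A subsequence argument then gives

$$\frac{a_{\min}(\Lambda,E_n)}{a_b(E_n)}\longrightarrow1\qquad\text{as }E_n\to-\infty,\tag{23}$$

uniformly in $\Lambda$ and $n$. The coefficient of $a_b^4$ in Theorem 1 therefore cannot be increased.

For $\kappa=1/4$, the trial function $h=(1-r^2)_+^{1/4}$ has transform proportional to $z^{-1/4}J_{1/2}(z)$, by Sonine's integral [20]. Hence

$$\lambda(1/2)\le\frac{\int_0^\infty z^{-2}\sin^2z\,dz}{\int_0^\infty z^{-5/2}\sin^2z\,dz}=\frac{3\sqrt\pi}8 .$$

Together with Theorem 1, this locates the smallest mean size available to packets of nonpositive energy, over all $\Lambda<0$:

$$0.323<\frac{(3\sqrt5)^{1/2}}8\le\inf_{\Lambda<0}a_{\min}(\Lambda,0)\le\frac{(3\pi)^{1/2}}8<0.384 .\tag{24}$$

The infimum runs over those $\Lambda$ for which a nonpositive level exists.

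## 6. Conclusions

We have shown that singularity avoidance in the negative energy sector of this model holds for every packet, every time and every $\Lambda<0$. The mean scale factor always exceeds the classical bounce radius of the highest occupied level. It also exceeds a fixed positive length when that radius tends to zero. Finite energy states in the continuous spectrum behave in the opposite way, with $\langle a\rangle\to0$.

The true minimum is given by Eqs. (15)–(17) in the three regimes of small $|\Lambda|$. At large negative energy it approaches the classical radius in ratio, and we have found the leading quantum correction. At bounded energy the cosmological constant does not decouple. It fixes the levels, and hence the minimum size, through the phase $12/(\pi|\Lambda|)$ modulo $2$.

These results refer to the clock and factor ordering of Ref. [8]. We have not obtained error rates in Theorem 2, and the best constant in Eq. (24) is determined only within the interval shown.
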